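\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HS}{\mathsf{HS}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\CTLS}{\mathsf{CTL}^{*}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\ABE}{\mathsf{ABE}}
\newcommand{\stt}{\mathsf{st}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\len}{\mathit{length}}
\newcommand{\hA}{\langle A\rangle}
\newcommand{\hB}{\langle B\rangle}
\newcommand{\hE}{\langle E\rangle}
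\newcommand{\hBt}{\langle\overline{B}\rangle}
\newcommand{\hEt}{\langle\overline{E}\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Interval Temporal Logic and Finitary $\CTLS$:\\ a Short Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Properties of a Kripke structure can be specified point by point, as in $\LTL$ and $\CTLS$, or interval by interval, as in Halpern and Shoham's logic $\HS$. Bozzelli, Molinari, Montanari, Peron, and Sala proved that $\HS$, interpreted over computation trees under the homogeneity assumption, is as expressive as finitary $\CTLS$ and is subsumed by $\CTLS$. Their proof goes through a hybrid extension of $\CTLS$ with past, and it relies on theorems of Wilke, Kamp, and Gabbay.

In this paper, we give a short proof that assumes only textbook facts about regular languages. Both directions come from one lemma on words, a variant of Sch\"utzenberger's decomposition of aperiodic languages, which can be read either as an interval formula or as a single ``until''. We then recover the other expressiveness results of Bozzelli et al.
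\end{abstract}

\section{Introduction}

\emph{Point-based temporal logics}, such as $\LTL$~\cite{Pnu77}, $\CTL$, and $\CTLS$~\cite{EH86}, describe a computation by moving a single position along it. \emph{Interval temporal logics} move two. In Halpern and Shoham's logic $\HS$~\cite{HS91}, a formula is evaluated on a stretch of a computation, and the modalities shrink or extend that stretch at either end. In model checking, one commonly assumes \emph{homogeneity}: a proposition letter is true on a stretch when it is true at all its states~\cite{MMMPP16}.

In~\cite{BMMPS}, Bozzelli et al.\ compare the two families. They consider a state-based, a computation-tree-based, and a trace-based semantics of $\HS$, written $\HS_\stt$, $\HS_\ct$, and $\HS_\lin$. Their main theorem says that $\HS_\ct$ is subsumed by $\CTLS$ and has exactly the power of \emph{finitary} $\CTLS$, whose quantifiers range over finite paths. The fragment $\ABE$ already has this power. The two directions are proved by different methods. To reach $\HS$, the authors check that the fragment $\BE$ satisfies Wilke's closure conditions~\cite{Wil99}, which requires simulating $\BE$ formulas on words whose letters have been replaced by blocks. To leave $\HS$, they pass to a hybrid $\CTLS$ with past, and then remove binders and past modalities with the theorems of Kamp~\cite{Kam68} and Gabbay~\cite{Gab87}. This proof, also presented in~\cite{Mol19}, is the only one we know of.

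The underlying theorem on words, that aperiodic (equivalently, first-order) languages are definable in $\LTL$, has been proved many times. Cohen, Perrin, and Pin use the Krohn--Rhodes decomposition~\cite{CPP93}; see also~\cite{Coh91}. Wilke's proof and its algebraic form, based on local divisors~\cite{DK16}, use a double induction with changes of alphabet. Proofs that work directly on first-order formulas are given in~\cite{Rab14,tCG26}. None of these works deals with $\BE$.

\paragraph{Our contribution.}
We prove the main theorem of~\cite{BMMPS}, including the statement on $\ABE$, without any of these results (Theorems~\ref{thm:toHS} and~\ref{thm:main}, which correspond to Theorems~4.6 and~4.16 in the arXiv version of~\cite{BMMPS}). There are three steps.
\begin{enumerate}
\item Sch\"utzenberger's proof that aperiodic languages are star-free~\cite{Sch65,Pin86} concatenates a language only with a letter or with $\Sigma^*$. Both operations are available in $\BE$.
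\item The same decomposition remains valid when the word is followed by an arbitrary continuation. In this form it is an $\LTL$ formula. Thus one induction, over a fixed alphabet and a fixed monoid, serves both logics.
\item On computation trees, every $\HS$ formula is a finite disjunction of conditions ``the history is in $Y$ and the interval is in $V$'', with $Y$ and $V$ aperiodic. Each modality is a simple operation on such pairs, so neither variables nor past modalities are needed.
\end{enumerate}
Lemma~\ref{lem:easy} is classical, and Lemma~\ref{lem:cancel} and identity~\eqref{eq:BE} come from Sch\"utzenberger's proof; we prove them for completeness. Labelling paths with state properties and cutting them according to finitely many types is the composition method of~\cite{HT87,MR03}. What we have not found in the literature is the form with a continuation (Lemma~\ref{lem:key} and identity~\eqref{eq:LTL}) and the application of these ideas to $\HS$.

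\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:words} deals with words, and Section~\ref{sec:trees} completes the proof of the main theorem. Section~\ref{sec:rest}, on which that proof does not depend, derives the remaining comparisons of~\cite{BMMPS}.

\section{Preliminaries}\label{sec:prel}

Alphabets are finite and non-empty. We write $\Sigma^*$, $\Sigma^+$, and $\Sigma^\infty$ for the finite words, the non-empty finite words, and the finite or infinite words over $\Sigma$. The empty word is $\eps$, and $L^\circ=L\setminus\{\eps\}$. Prefixes, suffixes, and factors need not be proper.

\subsection{Kripke structures and standard temporal logics}

A \emph{Kripke structure} $\K=(\AP,S,\delta,\mu,s_0)$ has a finite non-empty set $\AP$ of proposition letters, a set $S$ of states, a transition relation $\delta$ giving every state a successor, a labelling $\mu:S\to2^{\AP}$, and an initial state $s_0$. A \emph{trace} is a non-empty finite path. Paths from $s_0$ are called \emph{initial}.

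The logic $\CTLS$ has the grammar
$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\exists\varphi$.
We evaluate formulas at the first position of a path $\pi$. The path satisfies:
\begin{itemize}
\item $p$, if its first state is labelled by $p$;
\item $\X\varphi$, if deleting its first state leaves a non-empty path satisfying $\varphi$;
\item $\varphi\U\varphi'$, if some non-empty suffix satisfies $\varphi'$ and all suffixes starting earlier satisfy $\varphi$;
\item $\exists\varphi$, if some infinite path with the same first state satisfies $\varphi$.
\end{itemize}
A structure is a model of $\varphi$ if all its initial infinite paths satisfy $\varphi$. \emph{Finitary} $\CTLS$ is obtained by replacing infinite paths with traces, both in the notion of model and in the quantifier, which is then written $\exists_f$. The logic $\LTL$ is the quantifier-free fragment of $\CTLS$, and $\CTL$ is the usual fragment pairing each temporal modality with a quantifier.

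We also use $\LTL$ \emph{over $\Sigma$}, on non-empty finite or infinite words. Its atoms are the letters, and $a$ means that the word begins with $a$.

\subsection{The interval temporal logic $\HS$ and its semantic variants}

As in~\cite{BMMPS}, intervals may consist of one point, and all modalities of $\HS$ are abbreviations over four primitive ones:
\[
\psi::=p\mid\neg\psi\mid\psi\wedge\psi\mid\hB\psi\mid\hE\psi\mid\hBt\psi\mid\hEt\psi .
\]
An \emph{interval} of the computation tree of $\K$ is a pair $(u,v)$ such that $uv$ is an initial trace and $v\ne\eps$. Here $u$ is the history that precedes the stretch $v$. With $y$ and $v'$ ranging over non-empty words, the semantics of $\HS_\ct$ is:
\[
\begin{array}{lcl}
(u,v)\models p&\iff&p\in\mu(s)\text{ for every state $s$ of $v$},\\
(u,v)\models\hB\psi&\iff&(u,v')\models\psi\text{ for some factorization }v=v'y,\\
(u,v)\models\hE\psi&\iff&(uy,v')\models\psi\text{ for some factorization }v=yv',\\
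(u,v)\models\hBt\psi&\iff&(u,vy)\models\psi\text{ for some trace }vy,\\
(u,v)\models\hEt\psi&\iff&(u',yv)\models\psi\text{ for some factorization }u=u'y.
\end{array}
\]
We write $\K\models_\ct\psi$ if $(\eps,\rho)\models\psi$ for all initial traces $\rho$.

In $\HS_\stt$, formulas are evaluated on traces $v$, with no history, and $\hEt$ ranges over all traces $yv$. The other clauses are unchanged, so the two semantics agree on formulas without $\hEt$. For $\HS_\lin$, view an infinite path $\pi$ as a Kripke structure $\K_\pi$ whose states are the positions of $\pi$. Then $\K\models_\lin\psi$ means that $\K_\pi\models_\ct\psi$ for all initial infinite paths $\pi$.

We put $[B]\psi=\neg\hB\neg\psi$, $[E]\psi=\neg\hE\neg\psi$, and $\len_1=[B]\bot$. The formula $\hA\psi$ abbreviates $\xi\vee\hE\xi$, where $\xi=\len_1\wedge(\psi\vee\hBt\psi)$. It says that $\psi$ holds on some stretch starting at the last point of the current one. The fragments $\BE$ and $\ABE$ use only the modalities in their names. In particular, $\ABE$ has the same meaning in $\HS_\stt$ and $\HS_\ct$.

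Two formulas are \emph{equivalent} if they have the same finite models. A logic \emph{subsumes} another if it has an equivalent of each of its formulas. The translations of Section~\ref{sec:trees} are effective, and they are correct on infinite structures too.

\subsection{Aperiodic languages}

A language $V\subseteq\Sigma^*$ is \emph{aperiodic} if it is regular and has an \emph{index}, that is, a number $n\ge1$ such that $xy^nz\in V\iff xy^{n+1}z\in V$ for all $x,y,z\in\Sigma^*$. Let $h:\Sigma^*\to M$ be the syntactic morphism of such a language. Then $M$ is a finite monoid with $s^n=s^{n+1}$ for all $s\in M$, every language $h^{-1}(T)$ is aperiodic, and $V=h^{-1}(h(V))$.

The \emph{splittings} of $V$ are the finitely many pairs $(h^{-1}(s),h^{-1}(t))$ with $st\in h(V)$. Clearly,
\begin{equation}\label{eq:split}
xy\in V\iff x\in V'\text{ and }y\in V''\text{ for some splitting $(V',V'')$ of $V$}.
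\end{equation}

\begin{lemma}\label{lem:easy}
Aperiodic languages include the finite languages and are closed under Boolean operations, inverse morphisms, and concatenation. The finite words satisfying an $\LTL$ formula form an aperiodic language.
\end{lemma}
\begin{proof}
Regularity is standard, and the existence of an index is immediate except for concatenation. Let $n$ be an index of both $V_1$ and $V_2$, and let $xy^kz=v_1v_2$, with $v_i\in V_i$ and $k\ge2n+2$. One of the $v_i$ contains $n+1$ consecutive copies of $y$ among the displayed ones, and a copy can be added or removed there. So $2n+2$ is an index of $V_1V_2$.

For $\LTL$, we use induction. An atom gives $a\Sigma^*$, and $\X$ turns $V$ into $\Sigma V$. If $\varphi_i$ gives $V_i$ and $h:\Sigma^*\to M$ is the syntactic morphism of $V_1$, then $\varphi_1\U\varphi_2$ gives
\[
\bigcup_{t\in M}(\Sigma^*\setminus\Sigma^*N_t)\,(V_2\cap h^{-1}(t)),
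\qquad\text{where }N_t=\{y\in\Sigma^+\mid h(y)t\notin h(V_1)\}.\qedhere
\]
\end{proof}

\section{Equivalence between $\LTL$ and $\BE$ over finite words}\label{sec:words}

In this section, we show that aperiodic languages are definable both in $\BE$ and in $\LTL$.

A $\BE$ formula \emph{over $\Sigma$} has letters as atoms and denotes a subset of $\Sigma^+$. The atom $a$ denotes $\{a\}$,\footnote{In~\cite{BMMPS} it denotes $a^+$. Each reading is definable from the other in $\BE$.} and negation is complement in $\Sigma^+$. If $\psi$ denotes $L$, then $\hB\psi$ denotes $L\Sigma^+$ and $\hE\psi$ denotes $\Sigma^+L$.

We call $L\subseteq\Sigma^*$ \emph{$\BE$-definable} if some formula denotes $L^\circ$. We call $L\subseteq\Sigma^\infty$ \emph{$\LTL$-definable} if $L^\circ$ is the set of finite or infinite words satisfying some $\LTL$ formula. As in~\cite{DK16}, we let until act on languages:
\[
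L\U L'=\{xz\mid x\in\Sigma^*,\ z\in L',\text{ and $yz\in L$ for every non-empty suffix $y$ of $x$}\}.
\]

\begin{lemma}\label{lem:closure}
Both classes are closed under Boolean operations and under $L\mapsto aL$, for $a\in\Sigma$. The $\LTL$-definable languages are closed under $\U$. If $L$ is $\BE$-definable, so are $La$, $L\Sigma^*$, and $\Sigma^*L$.
\end{lemma}
\begin{proof}
Boolean operations are clear. Let $\varphi$ and $\varphi'$ define $L$ and $L'$ in $\LTL$. Then $aL$ is defined by $a\wedge\X\varphi$, with the extra disjunct $a\wedge\neg\X\top$ if $\eps\in L$. Likewise, $L\U L'$ is defined by $\varphi\U\varphi'$, with the extra disjunct $\varphi\U(\varphi\wedge\neg\X\top)$ if $\eps\in L'$.

For $\BE$, by symmetry it suffices to treat $L\Sigma^*$ and $aL$. The former is $\Sigma^*$ if $\eps\in L$, and $L\cup L\Sigma^+$ otherwise. The latter is $a\Sigma^+\cap\Sigma L^\circ$, together with the word $a$ if $\eps\in L$. It remains to see that if a formula denotes $L$, then some formula denotes $\Sigma L$. This follows by induction on the formula (compare~\cite[Lemma~4.3]{BMMPS}):
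\begin{gather*}
\Sigma\{a\}=\Sigma^+\{a\}\setminus\Sigma^+\Sigma^+\Sigma^+,\qquad
\Sigma(\Sigma^+\setminus L)=\Sigma^+\Sigma^+\setminus\Sigma L,\qquad
\Sigma(L\cap L')=\Sigma L\cap\Sigma L',\\
\Sigma(L\Sigma^+)=(\Sigma L)\Sigma^+,\qquad
\Sigma(\Sigma^+L)=\Sigma^+(\Sigma^+L).\qedhere
\end{gather*}
\end{proof}

Now let $h:\Sigma^*\to M$ be the syntactic morphism of an aperiodic language of index $n$. For $s,t\in M$, write $s\preceq t$ (``$s$ divides $t$'') if $t\in MsM$, and $s\prec t$ if moreover $t\not\preceq s$. The relation $\preceq$ is a preorder, and $h(y)\preceq h(x)$ whenever $y$ is a factor of $x$.

\begin{lemma}\label{lem:cancel}
Let $s,t,m\in M$.
\begin{enumerate}
\item[(a)] If $st\preceq s$, then $s\in stM$. Symmetrically, if $ts\preceq s$, then $s\in Mts$.
\item[(b)] If $s\in mM\cap Mm$ and $s\preceq m$, then $s=m$. In particular, $s\preceq1$ implies $s=1$.
\end{enumerate}
\end{lemma}
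\begin{proof}
If $s=\ell sr$, then $s=\ell^nsr^n=\ell^nsr^{n+1}=sr$. For (a), apply this to $s=\ell s(tr)$. For (b), write $s=mt=t'm$ and $m=\ell sr$. From $m=\ell m(tr)$ we get $m=mtr=sr$. From $m=(\ell t')mr$ we get $m=mr$. Hence $s=t'm=t'mr=sr=m$.
\end{proof}

Fix $m\ne1$, and call a finite word $f$ \emph{small} if $h(f)\prec m$. The empty word is small, by (b), and so is every factor of a small word. We describe $h^{-1}(m)$ by means of required prefixes, required suffixes, and forbidden factors. With $a,c$ ranging over letters and $f$ over small words, these are:
\begin{align*}
P&=\{fc\mid h(fc)\in mM\},\\
Q&=\{af\mid h(af)\in Mm\text{ and }h(af)\preceq m\},\\
W&=\{afc\mid h(afc)\not\preceq m\}.
\end{align*}
The next lemma is the core of the paper. It shows that $P$ and $W$ can be checked without knowing where the word $x$ ends.

\begin{lemma}\label{lem:key}
Let $x\in\Sigma^*$ and $z\in\Sigma^\infty$. Then $h(x)=m$ if and only if
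\begin{enumerate}
\item[(i)] $xz$ has a prefix in $P$, and
\item[(ii)] $x=x'q$ for some $q\in Q$ such that no occurrence in $xz$ of a word of $W$ starts inside $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation.
\begin{quote}
$(*)$ If $h(y)\preceq m$ and $y$ is not small, then $y$ has a prefix $fc$ with $f$ small and $h(fc)\in h(y)M$.
\end{quote}
Indeed, let $fc$ be the shortest prefix of $y$ that is not small. As $h(fc)\preceq m$, we must have $m\preceq h(fc)$. Thus $h(y)\preceq h(fc)$, and Lemma~\ref{lem:cancel}(a) applies.

Suppose that $h(x)=m$. Then $(*)$ gives (i), and the mirror image of $(*)$ gives $x=x'q$ with $q\in Q$. Consider an occurrence of $afc$ in $xz$, with $f$ small, that starts inside $x'$. If it ended beyond $x$, then $q$ would be a factor of $f$. This is impossible, because $h(q)\in Mm$, so that $q$ is not small. Hence $afc$ is a factor of $x$, and it is not in $W$.

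Conversely, assume (i) and (ii). Every suffix $y$ of $x$ with $|y|\ge|q|$ has $h(y)\in Mm$, and so it is not small. We show by induction on the length of such a suffix that $h(y)\preceq m$. For $y=q$, this is part of the definition of $Q$. To pass from $y$ to the next suffix $ay$, take the prefix $fc$ of $y$ given by $(*)$. Then $h(afc)\in h(ay)M$. Moreover, $afc$ starts inside $x'$, so it is not in $W$. Therefore $h(ay)\preceq h(afc)\preceq m$.

We now have $h(x)\in Mm$ and $h(x)\preceq m$. Finally, let $fc\in P$ be a prefix of $xz$. Since $f$ is small and $x$ is not, $f$ is shorter than $x$. So $fc$ is a prefix of $x$, and $h(x)\in mM$. By Lemma~\ref{lem:cancel}(b), $h(x)=m$.
\end{proof}

\begin{theorem}\label{thm:words}
Let $V\subseteq\Sigma^*$ be aperiodic. Then $V$ is $\BE$-definable, and both $V$ and $V\Sigma^\infty$ are $\LTL$-definable.
\end{theorem}
\begin{proof}
Let $h:\Sigma^*\to M$ be the syntactic morphism of $V$. We prove, by induction along $\prec$, that $h^{-1}(m)$ is $\BE$-definable and that $h^{-1}(m)L$ is $\LTL$-definable for \emph{every} $\LTL$-definable $L$. The theorem follows by taking the union over $m\in h(V)$, with $L=\{\eps\}$ and $L=\Sigma^\infty$.

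If $m=1$, then $h^{-1}(m)=\Gamma^*$ for $\Gamma=\{a\in\Sigma\mid h(a)=1\}$, by Lemma~\ref{lem:cancel}(b). Here $\Gamma^*=\Sigma^*\setminus\Sigma^*(\Sigma\setminus\Gamma)\Sigma^*$ and $\Gamma^*L=(\Gamma\Sigma^\infty)\U L$, so Lemma~\ref{lem:closure} applies.

If $m\ne1$, Lemma~\ref{lem:key} gives
\begin{align}
h^{-1}(m)&=(P\Sigma^*\cap\Sigma^*Q)\setminus\Sigma^*W\Sigma^*,\label{eq:BE}\\
h^{-1}(m)L&=P\Sigma^\infty\cap\bigl((\Sigma^\infty\setminus W\Sigma^\infty)\U(QL)\bigr).\label{eq:LTL}
\end{align}
For \eqref{eq:BE}, take $z=\eps$ and note that a word of $h^{-1}(m)$ has no factor in $W$. For \eqref{eq:LTL}, let $z$ range over $L$.

The languages $P$, $Q$, and $W$ are finite unions of languages $h^{-1}(t)c$, $ah^{-1}(t)$, and $ah^{-1}(t)c$, respectively, with $t\prec m$. Accordingly, $P\Sigma^\infty$, $QL$, and $W\Sigma^\infty$ are finite unions of languages $h^{-1}(t)(c\Sigma^\infty)$, $ah^{-1}(t)L$, and $ah^{-1}(t)(c\Sigma^\infty)$. By the induction hypothesis and Lemma~\ref{lem:closure}, the right-hand side of \eqref{eq:BE} is $\BE$-definable and that of \eqref{eq:LTL} is $\LTL$-definable.
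\end{proof}

For example, take the syntactic morphism of $(ab)^*$ over $\{a,b\}$, and $m=h(ab)$. Only $\eps$ is small, and $P=\{a\}$, $Q=\{b\}$, $W=\{aa,bb\}$. Identity~\eqref{eq:LTL} describes $(ab)^+L$ as follows: begin with $a$, and alternate letters until reaching a $b$ followed by a word of $L$.

Together with Lemma~\ref{lem:easy}, the theorem shows that on finite words both $\LTL$ and $\BE$ define exactly the aperiodic languages.

\section{A characterization of $\HS_\ct$}\label{sec:trees}

In this section, we lift Theorem~\ref{thm:words} to Kripke structures by labelling each state with information about the traces that leave it.

\begin{definition}[Tests and patterns]
Tests, which hold at states, and patterns, which are matched by traces, are generated as follows.
\begin{itemize}
\item Each $p\in\AP$ is a \emph{test}. It holds at $s$ if $p\in\mu(s)$.
\item If $H$ is a finite set of tests and $V\subseteq(2^H)^+$ is aperiodic, then $(H,V)$ is a \emph{pattern}. For a sequence $\rho$ of states, let $\rho_H$ be the word obtained by replacing each state with the set of tests of $H$ that hold at it. A trace $\rho$ \emph{matches} $(H,V)$ if $\rho_H\in V$.
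\item If $(H,V)$ is a pattern, then $\Diamond(H,V)$ is a test. It holds at $s$ if some trace starting at $s$ matches $(H,V)$.
\end{itemize}
\end{definition}

When $H$ is understood, we write $\Sigma=2^H$. A formula and a pattern \emph{agree} if, in every Kripke structure, the traces satisfying the former are those matching the latter. A formula \emph{translates} a test if, in every Kripke structure, it holds on a path exactly when the test holds at the first state. Here ``path'' means an infinite path for $\CTLS$, a trace for finitary $\CTLS$, and a one-state trace for $\ABE$.

\begin{lemma}\label{lem:patterns}
Every pattern agrees with an $\ABE$ formula and with a finitary $\CTLS$ formula. Every test has a translation in each of $\ABE$, finitary $\CTLS$, and $\CTLS$.
\end{lemma}
\begin{proof}
We use simultaneous induction. The test $p$ is its own translation. Let $(H,V)$ be a pattern whose tests have been translated. In each logic, and for each letter $a\subseteq H$, let $\chi_a$ be the conjunction of the translations of the tests in $a$ and the negated translations of those in $H\setminus a$.

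Theorem~\ref{thm:words} gives a $\BE$ formula $\beta$ for $V$, and $\LTL$ formulas $\lambda$ for $V$ and $\lambda'$ for $V\Sigma^\infty$. Replace each atom $a$ with $\len_1\wedge\chi_a$ in $\beta$, and with $\chi_a$ in $\lambda$ and $\lambda'$, using $\ABE$, finitary $\CTLS$, and $\CTLS$, respectively. A resulting formula holds on a path $\rho$ exactly when the original holds on $\rho_H$. Hence the new $\beta$ and $\lambda$ agree with $(H,V)$, and $\hA\beta$, $\exists_f\lambda$, and $\exists\lambda'$ translate $\Diamond(H,V)$. For the last formula, recall that every trace extends to an infinite path.
\end{proof}

\subsection{From finitary $\CTLS$ to $\HS_\ct$}

\begin{theorem}\label{thm:toHS}
For every finitary $\CTLS$ formula $\varphi$ there is an $\ABE$ formula satisfied by the same traces, in every Kripke structure. Hence both $\HS_\stt$ and $\HS_\ct$ subsume finitary $\CTLS$.
\end{theorem}
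\begin{proof}
By Lemma~\ref{lem:patterns}, it suffices to show that $\varphi$ agrees with a pattern. By induction on the nesting of quantifiers, in each outermost subformula $\exists_f\varphi'$ the formula $\varphi'$ agrees with a pattern, and so $\exists_f\varphi'$ translates a test. Let $H$ consist of these tests and of $\AP$. Replace each of these subformulas, and each remaining proposition letter, with the disjunction of the letters of $2^H$ that contain the corresponding test. The resulting $\LTL$ formula holds on $\rho_H$ exactly when $\varphi$ holds on the trace $\rho$. By Lemma~\ref{lem:easy}, the finite words satisfying it form an aperiodic language.
\end{proof}

\subsection{From $\HS_\ct$ to finitary $\CTLS$}

A \emph{rectangle} is a product $Y\times V$ of aperiodic languages $Y\subseteq\Sigma^*$ and $V\subseteq\Sigma^+$.

\begin{lemma}\label{lem:rect}
For every $\HS$ formula $\psi$ there are a finite set $H$ of tests and a finite union $R$ of rectangles over $\Sigma=2^H$ such that, for every interval $(u,v)$ of every computation tree,
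\[
(u,v)\models\psi\iff(u_H,v_H)\in R.
\]
\end{lemma}
\begin{proof}
We use induction on $\psi$. All languages below are aperiodic by Lemma~\ref{lem:easy}. Note that $H$ can always be enlarged, by taking inverse images under the morphism $a\mapsto a\cap H$.

For $\psi=p$, take $H=\{p\}$ and $R=\Sigma^*\times a^+$, where $a$ is the letter $\{p\}$. For the Boolean connectives, pass to a common $H$. The intersection of two rectangles is a rectangle, and the complement of a rectangle in $\Sigma^*\times\Sigma^+$ is a union of two.

The four modalities are existential, so we may treat each rectangle $Y\times V$ of the argument separately and take the union. Let $(Y',Y'')$ and $(V',V'')$ range over the splittings of $Y$ and $V$. Three of the semantic clauses stay inside $uv$, and by \eqref{eq:split} they read:
\[
\hB:\ \ Y\times V\Sigma^+,\qquad
\hE:\ \bigcup_{(Y',Y'')}Y'\times(Y'')^\circ V,\qquad
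\hEt:\ \bigcup_{(V',V'')}Y(V')^\circ\times(V'')^\circ .
\]
The clause for $\hBt$ requires that $u_H\in Y$ and that $v_Hy_H\in V$ for some trace $vy$ with $y\ne\eps$. By \eqref{eq:split}, the second requirement says that, for some splitting $(V',V'')$,
\[
v_H\in V'\quad\text{and}\quad\text{the test $\Diamond\bigl(H,\Sigma(V'')^\circ\bigr)$ holds at the last state of $v$}.
\]
Add these finitely many tests to $H$. The condition on the last state becomes a condition on the last letter, which is aperiodic. Thus each splitting contributes one rectangle.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
$\HS_\ct$, its fragment $\ABE$, and finitary $\CTLS$ have the same expressive power, and $\CTLS$ subsumes them.
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:toHS}, it remains to translate an $\HS_\ct$ formula $\psi$ into finitary $\CTLS$ and into $\CTLS$. Take $H$ and $R$ from Lemma~\ref{lem:rect}, and let $V=\{w\mid(\eps,w)\in R\}$, a finite union of aperiodic languages. Then
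\[
\K\models_\ct\psi
\iff\text{every initial trace matches }(H,V)
\iff\Diamond(H,\Sigma^+\setminus V)\text{ fails at }s_0 .
\]
By Lemma~\ref{lem:patterns}, the middle condition is expressible in finitary $\CTLS$ and the last one in $\CTLS$.
\end{proof}

\section{Expressiveness comparison of $\HS_\lin$, $\HS_\stt$, and $\HS_\ct$}\label{sec:rest}

In this section, we derive the other comparisons of~\cite{BMMPS}. We begin with the trace-based semantics.

\begin{proposition}\label{prop:lin}
$\HS_\lin$ and $\LTL$ have the same expressive power, and $\HS_\lin$ is at least exponentially more succinct.
\end{proposition}
\begin{proof}
Given $\psi$, take the $\CTLS$ formula of Theorem~\ref{thm:main}. It has the same models as $\psi$ among the structures $\K_\pi$, where path quantifiers have no effect. Erasing the quantifiers gives an $\LTL$ formula equivalent to $\psi$ in $\HS_\lin$.

For the converse, we recall the linear translation $g$ of~\cite{BMMPS}. Let $e(\psi)=\hA(\len_1\wedge\psi)$, which evaluates $\psi$ at the last point, and let $\len_2=\hB\top\wedge[B]\len_1$. The map $g$ fixes atoms, commutes with the Boolean connectives, and satisfies
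\[
g(\X\varphi)=\hA\bigl(\len_2\wedge e(g(\varphi))\bigr),\qquad
g(\varphi\U\varphi')=\hA\bigl(e(g(\varphi'))\wedge[B]\,e(g(\varphi))\bigr).
\]
By induction, $g(\varphi)$ holds at a point of $\K_\pi$ exactly when $\varphi$ holds on the suffix starting there. So $\varphi$ is equivalent to $\len_1\to g(\varphi)$.

For succinctness, we use a property from~\cite{EVW02}: any two positions that agree on $p_1,\dots,p_n$ also agree on $p_0$. It is expressed by the formula $\chi\wedge[E]\chi$, of size $O(n)$, where
\[
\chi=\Bigl(\bigwedge_{i=1}^n(\hB p_i\leftrightarrow\hE p_i)\Bigr)\to(\hB p_0\leftrightarrow\hE p_0).
\]
An equivalent $\LTL$ formula $\varphi$ defines this property on ultimately periodic words, since each of them labels the only initial infinite path of a finite structure. For a Boolean function $\alpha$ of $n$ arguments, let $w_\alpha$ list the $2^n$ valuations with $p_0=\alpha(p_1,\dots,p_n)$. Then $w_\alpha w_\gamma^\omega$ satisfies $\varphi$ exactly when $\alpha=\gamma$. The set of subformulas of $\varphi$ true on a word $aw$ is determined by the letter $a$ and the set true on $w$. Therefore the $2^{2^n}$ words $w_\gamma^\omega$ satisfy pairwise different sets of subformulas, and $\varphi$ has at least $2^n$ subformulas.
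\end{proof}

The next proof uses the separating structures of~\cite{BMMPS}. Aperiodicity replaces the case analysis on traces carried out there.

\begin{proposition}\label{prop:Fp}
Neither $\HS_\stt$ nor $\HS_\ct$ can express the $\LTL$ formula $\F p$, that is, the $\CTL$ formula $\forall\F p$.
\end{proposition}
\begin{proof}
By Theorems~\ref{thm:toHS} and~\ref{thm:main}, it suffices to treat $\HS_\stt$. Allow also tests $\Diamond^-(H,V)$, which hold at $s$ if some trace \emph{ending} at $s$ matches $(H,V)$. Then every $\HS_\stt$ formula $\psi$ agrees with a pattern. The proof is that of Lemma~\ref{lem:rect} without histories: $\hB$ and $\hE$ turn $V$ into $V\Sigma^+$ and $\Sigma^+V$, the case of $\hBt$ is unchanged, and that of $\hEt$ is its mirror image. Hence, as in Theorem~\ref{thm:main}, the value of a single test at the initial state decides whether $\K\models_\stt\psi$.

For $n\ge1$, let $G_n$ have states $0,\dots,n$, transitions $i\to i-1$ for $i\ge1$, and loops at $0$ and $n$, with $p$ true only at $0$. We claim that for every test there is $N\ge1$ such that, in each $G_n$, the test has the same value at all states $i\ge N$.

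For $p$, take $N=1$. For the inductive step, let $N$ work for all tests of $H$, and let $k$ be an index of $V$. Fix $G_n$ and a state $i\ge N+k$, and let $c\in2^H$ be the common label of the states $\ge N$. The labellings of the traces ending at $i$ are exactly the words of $c^+$. A trace starting at $i$ has a labelling $c^j$, or $c^jw$ with $j\ge k$ and $w$ the labelling of a trace from $N-1$. Every $j\in\{1,\dots,k\}$ occurs in the first form, and every such $w$ occurs in the second. An exponent $j\ge k$ can be replaced with $k$ without affecting membership in $V$. So the values of $\Diamond(H,V)$ and $\Diamond^-(H,V)$ do not depend on $i$, and $N+k$ works for both.

By the claim, for large $n$ the formula $\psi$ cannot distinguish $G_n$ with initial state $n$ from $G_n$ with initial state $n-1$. Only the latter is a model of $\F p$.
\end{proof}

\begin{corollary}
$\HS_\ct$ is strictly less expressive than $\HS_\stt$ and than $\CTLS$. Both $\HS_\ct$ and $\HS_\stt$ are incomparable with $\HS_\lin$, $\LTL$, and $\CTL$. Finally, $\HS_\stt$ is incomparable with $\CTLS$.
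\end{corollary}
\begin{proof}
Given the results above, three more examples suffice. First, in $\HS_\stt$ the formula $\hEt\top$ says that the initial state has a predecessor. Unwinding a one-state loop by one step changes this property but not the computation tree, so neither $\HS_\ct$ nor $\CTLS$ expresses it.

Second, under both semantics, $\hBt\hE p$ holds in $G_1$ with initial state $1$, and it fails once the transition $1\to0$ is deleted. Such a deletion cannot falsify an $\LTL$ formula.

Third, as in~\cite{BMMPS}, we use the result of Emerson and Halpern~\cite{EH86} that $\exists\bigl(((p_1\U p_2)\vee(q_1\U q_2))\U r\bigr)$ has no equivalent in $\CTL$. An infinite path satisfies the quantified formula exactly when some finite prefix does. So $\exists$ can be replaced with $\exists_f$, and Theorem~\ref{thm:toHS} applies.
\end{proof}

\section{Conclusions and future work}

We have reduced the equivalence of $\HS_\ct$ and finitary $\CTLS$ to two elementary facts. An aperiodic language has a decomposition that both $\BE$ and $\LTL$ can express, and the modalities of $\HS$ preserve finite unions of aperiodic rectangles.

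We have not tried to keep the translations small, since a new syntactic monoid may be computed at each modality. Satisfiability for $\BE$ under homogeneity is known to be $\mathbf{EXPSPACE}$-complete~\cite{DMPS23}. It would be interesting to see whether the methods behind that result, combined with identity~\eqref{eq:LTL}, give tight bounds on the succinctness of $\BE$ with respect to $\LTL$.

\begin{thebibliography}{99}\small

\bibitem{BMMPS} L.~Bozzelli, A.~Molinari, A.~Montanari, A.~Peron, and P.~Sala. Interval vs.\ point temporal logic model checking: an expressiveness comparison. \emph{ACM Trans.\ Comput.\ Log.}, 20(1), 2019. arXiv:1711.08191.

\bibitem{tCG26} B.~ten Cate and P.~Gastin. Kamp theorems for semiring-weighted LTL. arXiv:2612.07264, 2026.

\bibitem{CPP93} J.~Cohen, D.~Perrin, and J.-\'E.~Pin. On the expressive power of temporal logic. \emph{J.~Comput.\ Syst.\ Sci.}, 46(3):271--294, 1993.

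\bibitem{Coh91} J.~Cohen-Chesnot. On the expressive power of temporal logic for infinite words. \emph{Theor.\ Comput.\ Sci.}, 83(2):301--312, 1991.

\bibitem{DMPS23} D.~Della Monica, A.~Montanari, G.~Puppis, and P.~Sala. The logic of prefixes and suffixes is elementary under homogeneity. In \emph{LICS}, 2023. arXiv:2304.11483.

\bibitem{DK16} V.~Diekert and M.~Kufleitner. A survey on the local divisor technique. \emph{Theor.\ Comput.\ Sci.}, 610:13--23, 2016. arXiv:1410.6026.

\bibitem{EH86} E.~A. Emerson and J.~Y. Halpern. ``Sometimes'' and ``not never'' revisited: on branching versus linear time temporal logic. \emph{J.~ACM}, 33(1):151--178, 1986.

\bibitem{EVW02} K.~Etessami, M.~Y. Vardi, and T.~Wilke. First-order logic with two variables and unary temporal logic. \emph{Inf.\ Comput.}, 179(2):279--295, 2002.

\bibitem{Gab87} D.~M. Gabbay. The declarative past and imperative future. In \emph{Temporal Logic in Specification (1987)}, LNCS 398, pages 409--448, 1989.

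\bibitem{HT87} T.~Hafer and W.~Thomas. Computation tree logic CTL$^*$ and path quantifiers in the monadic theory of the binary tree. In \emph{ICALP}, LNCS 267, pages 269--279, 1987.

\bibitem{HS91} J.~Y. Halpern and Y.~Shoham. A propositional modal logic of time intervals. \emph{J.~ACM}, 38(4):935--962, 1991.

\bibitem{Kam68} H.~Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, UCLA, 1968.

\bibitem{Mol19} A.~Molinari. \emph{Model Checking: the Interval Way}. PhD thesis, University of Udine, 2019. arXiv:1901.03880.

\bibitem{MMMPP16} A.~Molinari, A.~Montanari, A.~Murano, G.~Perelli, and A.~Peron. Checking interval properties of computations. \emph{Acta Inform.}, 53:587--619, 2016.

\bibitem{MR03} F.~Moller and A.~Rabinovich. Counting on CTL$^*$: on the expressive power of monadic path logic. \emph{Inf.\ Comput.}, 184(1):147--159, 2003.

\bibitem{Pin86} J.-\'E.~Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.

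\bibitem{Pnu77} A.~Pnueli. The temporal logic of programs. In \emph{FOCS}, pages 46--57, 1977.

\bibitem{Rab14} A.~Rabinovich. A proof of Kamp's theorem. \emph{Log.\ Methods Comput.\ Sci.}, 10(1), 2014.

\bibitem{Sch65} M.-P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Inf.\ Control}, 8(2):190--194, 1965.

\bibitem{Wil99} T.~Wilke. Classifying discrete temporal properties. In \emph{STACS}, LNCS 1563, pages 32--46, 1999.

\end{thebibliography}

\end{document}
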